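# The Exact Thrashing Point of Two-Phase Locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The throughput of a database under two-phase locking collapses when too many transactions run at once. Since the 1980s, this thrashing point has been located by approximations and simulation. We determine it exactly in the large-system limit of the classical model with $N$ transactions of mean size $k$ and $D$ data items. The fraction of active transactions follows an explicit curve and then jumps to zero. For transactions of fixed size the jump occurs at $k^2N/D\approx0.874$, well below the customary value $1.5$. For geometric sizes it occurs at $1/8$. We also show that, for geometric sizes and a mild restriction on first requests, the active fraction vanishes in steady state however small the contention is.

## 1. Introduction

We compute the throughput of two-phase locking in a large database, together with the level of contention at which it collapses. The results cover general transaction-size distributions and are proved for the original stochastic system, including chains of blocked transactions of any length and deadlocks.

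Consider $N$ transactions that share $D$ data items. A transaction locks about $k$ random items, one after another, and releases them all when it finishes. If an item is already locked, the transaction waits and keeps the locks it has. Waiting transactions therefore cause further waiting, and beyond some point more concurrency gives less throughput. This is called *thrashing*.

Two answers to the question of where thrashing begins are in common use. Tay et al. (1985) proposed the rule $k^2N/D\approx1.5$. Thomasian (1991, 1993) approximated the fraction $\beta$ of blocked transactions by the smallest root of
$$\beta^3-(1.5\alpha+2)\beta^2+(1.5\alpha+1)\beta-\alpha=0, \tag{1}$$
where $\alpha$ measures contention and is about $k^2N/(6D)$ for fixed sizes. This predicts peak throughput at $\beta\approx0.3$ and thrashing for $\alpha>0.226$. The recent survey of Thomasian (2024) still gives these two answers. To our knowledge, neither an exact formula nor a limit theorem has been available.

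We show that the limit $k^2N/D\to W$ can be solved. Each transaction is described by the unfinished work along the chain of transactions it waits for. This quantity evolves as the workload of an $M/G/1$ queue whose jobs contain independent copies of that same workload. For fixed sizes, put $g(v)=2(e^v-1-v)/v$. The long-run active fraction $p_\infty$ is given parametrically by
$$W=\frac{4g(v)}{g'(v)}-2v,\qquad Wp_\infty=\frac{2g(v)}{g'(v)^2},\qquad 0<v\le v^*\approx0.9588. \tag{2}$$
The curve ends at $W^*\approx0.874$, where $17.8\%$ of the transactions are blocked. For $W>W^*$ we have $p_\infty=0$.

In (2) the system size tends to infinity before time does, and the order matters. For geometric sizes, and with a restriction on first requests, we prove that a rare long chain eventually drives the finite system into a collapsed state that dominates its stationary distribution.

In summary, we prove a mean-field limit (Theorem 1), solve it (Theorem 2), and show in one family of models that the solution describes a metastable regime (Theorem 3).

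### 1.1. Literature Review

*Locking performance.* Gray et al. (1981) estimated conflict and deadlock probabilities under light contention, and Franaszek and Robinson (1985) studied limits on effective concurrency. Approximate analyses of the model with waiting include Tay et al. (1985), Ryu and Thomasian (1990), Thomasian (1991, 1993) and Di Sanzo et al. (2010). Jacquet (1992) studied queues whose service times are built from their own waiting times as idealized models of locking.

*Parking on trees.* Our limit process is the continuous-time version of the model of Derrida and Retaux (2014) introduced by Hu et al. (2020), with an independent term added to each jump. The closest mathematical work is Aldous et al. (2023), who found the threshold for parking on the infinite binary tree and showed that the transition is discontinuous. Counting Poisson arrivals turns our equilibrium equation into their recursion with mixed Poisson numbers of cars. The threshold in Theorem 2 is thus a continuous counterpart of their Theorem 1, and the constants $1/8$ and $3-2\sqrt2$ already occur there. We give a short direct proof that uses the double-root idea of the quadratic method (see Bousquet-Mélou and Jehanne 2006). What is new here is the reduction of locking to this equation, the resulting throughput formula, and the steady-state collapse.

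### 1.2. Notation and Organization of the Paper

We write $x^+=\max(x,0)$ and use $\Rightarrow$ for convergence in distribution. Inequalities between laws refer to the usual stochastic order. In expressions such as $X+Q$ the summands are independent. The positive constants $c$ and $C$ may change between appearances.

Section 2 defines the model and derives the limit equation. Section 3 gives the thrashing point, and Section 4 treats the steady state. All proofs follow the conclusion.

## 2. Deriving the Mean-Field Equation

There are $N$ terminals, each running one transaction at all times, and $D$ items. Transaction sizes are independent copies of an integer $L\ge1$ with mean $k$. A transaction of size $L$ performs $L$ steps with independent exponential durations of rate $k$.

After each step but the last, the transaction requests an exclusive lock on an item chosen uniformly at random. If the item is free, or the requester already holds it, the next step begins. Otherwise the requester is *blocked* and joins the item's first-come-first-served queue. We regard the holder as the head of that queue. If waiting would create a cycle of waits, the requester is aborted instead. After its last step a transaction commits. A transaction that commits or is aborted releases its locks and is replaced at once by a new one.

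We include one optional rule, with parameter $\ell\in\{1,2,\dots,\infty\}$. A transaction that holds no locks is aborted if the item it requests already has $\ell$ or more waiters. The classical model has $\ell=\infty$.

Let $A(t)$ be the number of *active*, or unblocked, transactions. A transaction needs one unit of processing on average, so $A(t)$ is the rate at which work is done. It is our measure of throughput.

**Assumption 1.** The parameters $N$, $D$ and $k$ tend to infinity with $k^2N/D\to W\in(0,\infty)$ and $k/N\to0$. Moreover, $L/k\Rightarrow S$ and $\mathbb E(L/k)^3\to\mathbb ES^3<\infty$.

The *phase* of a transaction is $(m,x)$ if it has completed $m\ge0$ steps and has $x\ge1$ left. The chain that moves from $(m,x)$ to $(m+1,x-1)$ when $x\ge2$, and from $(m,1)$ to $(0,L)$, has stationary law
$$\mathbb P(L=m+x)/k. \tag{3}$$
We start the system without congestion. The initial phases are drawn independently from (3), every transaction is active, and transaction $i$ holds $m_i(0)$ items. If $\sum_im_i(0)>D$, an event of vanishing probability, we start with $N$ new transactions instead.

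Call the transaction immediately ahead of a blocked transaction in its queue its *parent*. This defines a forest whose roots are the active transactions. Each nonempty queue lies within one tree. Define
$$q_i=\sum_{j\text{ a strict ancestor of }i}x_j,\qquad y_i=x_i+q_i .$$
For an item $e$, let $Y_e=y_j$ if $j$ is last in its queue, and let $Y_e=0$ if $e$ is free.

Transaction $i$ is active exactly when $q_i=0$. If the root of its tree completes a step and is granted, or starts waiting for, an item $e$ outside that tree, then
$$q_i\ \longrightarrow\ (q_i-1)^++Y_e. \tag{4}$$
If the root commits, (4) holds with $0$ in place of $Y_e$. Every tree has exactly one root, so these updates occur at rate $k$ whatever the shape of the forest.

A conflicting request meets a transaction chosen roughly in proportion to its number of locks. By (3), the limiting conflict rate $a$ and the remaining processing time $X$ of that transaction should satisfy
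$$a=\frac{W\,\mathbb ES^2}{2},\qquad \mathbb P(X\in dx)=\frac{2\,\mathbb E(S-x)^+}{\mathbb ES^2}\,dx,\quad x>0 .$$
Dividing (4) by $k$ then suggests the equation
$$Q(t)=\sup_{0\le s\le t}\Big(\sum_{j:\,s\le t_j\le t}V_j-(t-s)\Big). \tag{5}$$
Here $\{t_j\}$ is a Poisson process of rate $a$. Given this process, the $V_j$ are independent, and a job arriving at time $s$ has the law of $X+Q(s)$.

**Lemma 1.** *Equation (5) has a solution with locally bounded mean, unique in law. Its law is nondecreasing in $t$, and $p(t)=\mathbb P(Q(t)=0)$ satisfies*
$$\mathbb EQ(t)=\int_0^t\big(a\,\mathbb E(X+Q(s))-1+p(s)\big)\,ds. \tag{6}$$

We write $p_\infty=\lim_{t\to\infty}p(t)$.

## 3. The Thrashing Point

### 3.1. Theoretical Results

Our first theorem justifies the derivation of (5). It is proved in Section EC.1.

**Theorem 1.** *Under Assumption 1, for any $\ell\le\infty$ and any $t>0$,*
$$\frac1N\int_0^tA(s)\,ds\ \longrightarrow\ \int_0^tp(s)\,ds\qquad\text{in }L^1 .$$

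To evaluate $p_\infty$, let $\xi(v)=\mathbb Ee^{vX}$ and $\bar v=\sup\{v:\xi(v)<\infty\}$. For $v<\bar v$ put
$$g(v)=v\,\xi(v),\qquad h(v)=\frac{2g(v)}{g'(v)}-v\quad(v\ge0).$$

**Theorem 2.** *Suppose that $\bar v>0$ and that $\xi(v)\to\infty$ as $v\uparrow\bar v$. Then the equation $g'^2=2gg''$ has exactly one root $v^*$ in $(0,\bar v)$, and $h$ increases on $[0,v^*]$ from $0$ to $a^*=h(v^*)$. Moreover,*
$$p_\infty=\begin{cases}\dfrac{g(v_a)}{a\,g'(v_a)^2},& a\le a^*,\\[2mm] 0,& a>a^*,\end{cases}$$
*where $v_a\in(0,v^*]$ solves $h(v_a)=a$. If instead $\bar v=0$, then $p_\infty=0$ for every $a>0$.*

The thrashing point is therefore $W^*=2a^*/\mathbb ES^2$. If $S$ has no exponential moment, as in the lognormal case, it is zero.

The parameter $\alpha$ in (1) corresponds to $a\,\mathbb EX$. The next result shows that neither $\alpha=0.226$ nor a blocked fraction of $30\%$ is reached before collapse.

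**Corollary 1.** *Under the first hypothesis of Theorem 2, if $p_\infty>0$ then*
$$a\,\mathbb EX\le3-2\sqrt2<0.172\qquad\text{and}\qquad p_\infty\ge\frac{e^{1-\sqrt2}}{2(\sqrt2-1)}>0.797 .$$

Theorem 2 and Corollary 1 are proved in Section EC.2.

### 3.2. Numerical Results

For fixed sizes, $S=1$, $a=W/2$, and $X$ has density $2(1-x)$ on $(0,1)$. Theorem 2 reduces to (2), and the largest throughput is about $0.719\,D/k^2$. Table 1 compares (2) with the approximation (1). The approximation is accurate below $W^*$, but it continues smoothly through a range in which the limiting system has collapsed.

| $W$ | 0.348 | 0.600 | 0.766 | $W^*\approx0.874$ | 1.200 |
|---|---|---|---|---|---|
| Exact limit (2) | 0.939 | 0.889 | 0.852 | 0.822 | 0 |
| Approximation (1) | 0.940 | 0.892 | 0.858 | 0.834 | 0.740 |

*Table 1. Long-run fraction of active transactions for fixed sizes.*

For geometric sizes, $S$ and $X$ are standard exponentials, $a=W$, and $h(v)=v-2v^2$. Hence $W^*=1/8$, and
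$$p_\infty=\frac{(1-v)^3}{1-2v},\qquad v=\frac{1-\sqrt{1-8W}}4,\qquad W\le\frac18 .$$
At $W=1/8$ the active fraction jumps from $27/32$ to $0$.

These are statements about a limit. They do not conflict with simulations of moderate systems over moderate horizons.

## 4. The Steady State

When $L$ is geometric on $\{1,2,\dots\}$, each active transaction commits at rate $1$ and makes requests at rate $k-1$. The queues then form a finite Markov chain. The state with no locks can be reached from every state, so there is a unique stationary distribution $\pi$.

**Theorem 3.** *Let $L$ be geometric with fixed mean $k\ge2$, fix $\ell<\infty$, and let $N/D\to c_0\in(0,1/2)$ as $N\to\infty$. There is a constant $c>0$, depending only on $k$, $\ell$ and $c_0$, such that for all large $N$,*
$$\mathbb E_\pi A\le N^{1-c/\log\log N}.$$

The proof is in Section EC.3. The contention $k^2c_0$ may be arbitrarily small.

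To compare the two orders of limits, fix $W\le1/8$ and $\ell<\infty$. By a diagonal argument, $\mathbb E_\pi A/N\to0$ whenever $D=\lceil k^2N/W\rceil$ and $k\to\infty$ slowly enough. Along the same sequence, Theorems 1 and 2 give a limiting average active fraction of at least $27/32$ on every finite horizon. The two limits therefore do not commute.

## 5. Conclusion

We have found the throughput curve and the thrashing point of two-phase locking in the regime where $k^2N/D$ is the only contention parameter. Two questions remain open. Theorem 3 uses both geometric sizes and $\ell<\infty$, and we have not proved it for fixed sizes or for $\ell=\infty$. We have also not determined how long the metastable regime lasts when $W<W^*$.

---

# Accompanying Proofs

## EC.1. Companion for the Mean-Field Limit

### EC.1.1. Proof of Lemma 1

Let $Q^0\equiv0$, and define $Q^{n+1}$ by (5) with jobs distributed as $X+Q^n(s)$. By induction, the law of $Q^n(t)$ is nondecreasing in $n$, and $\mathbb EQ^n(t)\le(e^{at}-1)\mathbb EX$. The law is also nondecreasing in $t$: measuring time backward from $t$ in (5), a larger $t$ gives larger jobs and a longer range for the supremum. The limit in $n$ solves (5).

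The Wasserstein-1 distance $d(t)$ between the laws of two solutions satisfies $d(t)\le a\int_0^td(s)\,ds$, so it vanishes. Finally, (6) is the expectation of
$$Q(t)=\sum_{t_j\le t}V_j-\int_0^t1(Q(s)>0)\,ds. \qquad\square$$

### EC.1.2. Proving Theorem 1

Fix $t$. Constants in this section may depend on $t$ and on the sequence in Assumption 1, and $N$ is large. Under (3) we have $\mathbb Em\sim k\,\mathbb ES^2/2$, $\mathbb Em^2\le Ck^2$ and $\mathbb Ex\le Ck$.

*The reference chain.* Define
$$a_k=\frac{kN\,\mathbb Em}{D},\qquad \mathbb P(X_k=j)=\frac{\mathbb E[m;\,x=j]}{\mathbb Em}=\frac{\mathbb E(L-j)^+}{k\,\mathbb Em},\quad j\ge1.$$
Assumption 1 gives $a_k\to a$ and $X_k/k\Rightarrow X$, with convergence of means.

Take a Poisson clock of rate $k$. A ring at time $s$ carries a mark $\bar Y$ with law $\bar\nu_s$, and it changes $\bar q$ to $(\bar q-1)^++\bar Y$, starting from $\bar q(0)=0$. Here $\bar\nu_s$ is the law of $X_k+\bar q(s)$ with probability $a_k/k$, and the point mass at $0$ otherwise. The iteration in Lemma 1 constructs such a family $\bar\nu_s$ and shows that $\mathbb E\bar q(s)\le Ck$ for $s\le t$.

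Add a phase $(\bar m,\bar x)$ that starts from (3) and makes one move of the phase chain at each ring that finds $\bar q=0$. Given the marked clock, the number of moves is deterministic. The phase therefore always has law (3) and is independent of $\bar q$. With $\bar y=\bar x+\bar q$, it follows that
$$\bar\nu_s(y)=\frac ND\,\mathbb E\big[\bar m(s);\,\bar y(s)=y\big],\qquad y\ge1. \tag{EC.1}$$

*The coupling.* Give each terminal an independent marked clock, initial phase, and list of future sizes. Let $\nu_s$ be the empirical law of $Y_e$ over the $D$ items.

A root completes a step when its clock rings. At that moment we use a maximal coupling to draw an item $e$ which, given the past, is uniform and satisfies $Y_e\ne\bar Y$ with probability $\|\nu_{s-}-\bar\nu_s\|_{TV}$. The root requests $e$ unless the step was its last. This constructs the original system.

Let $\Pi_i$ consist of the marked rings of the current root of terminal $i$. We run a reference chain for $i$ from $\Pi_i$, using the initial phase and size list of $i$. A marked point process whose compensator is deterministic and continuous in time is Poisson and independent of the initial $\sigma$-field (Jacod and Shiryaev 2003, Theorem II.4.8). The compensator of $\Pi_i$ is $k\,ds\,\bar\nu_s(dy)$, so each reference chain has the law described above.

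Let $\tau_{ij}$ be the first time that $i$ and $j$ lie in the same tree, with $\tau_{ii}=0$. For $i\ne j$, replace $\Pi_j$ after $\tau_{ij}$ by an independent marked clock. The result has no ring in common with $\Pi_i$, so the same theorem shows that the two are independent. Consequently, if $f_i,f_j\in[0,b]$ are functions of the two reference chains up to time $t$, then
$$\operatorname{Cov}(f_i,f_j)\le b\,\mathbb E[f_i;\,\tau_{ij}\le t]. \tag{EC.2}$$
This bound is trivially true for $i=j$.

*Weights.* Put $\omega_i=1+m_i(0)/k$, where $m_i(0)$ is the drawn initial value. For a tree $T$ let
$$w(T)=\sum_{i\in T}(k\omega_i+m_i),\qquad Z=\sum_Tw(T)^2 .$$
The weight $w(T)$ is at least $k\sum_{i\in T}\omega_i\ge k|T|$, and at least the number of items held in $T$. If $R(s)$ counts the rings of all clocks up to time $s$, then
$$\sum_Tw(T)\le kN+2\sum_im_i(0)+R(s).$$
The right side has mean at most $CkN$ for $s\le t$. Let $\sigma$ be the first time it exceeds $KkN$. For a large constant $K$, Chebyshev's inequality gives $\mathbb P(\sigma\le t)\le C/N$. The exceptional initial event $\sum_im_i(0)>D$ is contained in $\{\sigma=0\}$.

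We use three lemmas, whose proofs follow that of the theorem. The first shows that trees remain small.

**Lemma EC.1.** *For $s\le t$ we have $\mathbb E[Z(s);\,s<\sigma]\le Ck^2N$. Also, $\sum_{i,j}\mathbb P(\tau_{ij}\le t)\le CN$.*

Call a request *internal* if it is for an item held in the requester's own tree.

**Lemma EC.2.** *During $[0,t]$, the expected number of internal requests is at most $C$, and the expected number of commits is at most $CN$.*

**Lemma EC.3.** *We have $\int_0^t\mathbb P(\bar q(s)=0)\,ds\to\int_0^tp(s)\,ds$.*

*Proof of Theorem 1.* Call terminal $i$ *spoiled* from the first ring of its root at which one of the following occurs:

1. $Y_e\ne\bar Y$;
2. $e$ is held in the root's own tree;
3. the root commits and $\bar Y>0$;
4. the root is aborted under the rule with parameter $\ell$.

By (4), on $\{\sigma>0\}$ an unspoiled terminal has $(m_i,x_i,q_i)=(\bar m_i,\bar x_i,\bar q_i)$. Define
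$$\delta(s)=\frac1N\,\mathbb E\Big[\sum_i\omega_i\,1(i\text{ is spoiled by time }s);\ s<\sigma\Big].$$
Before $\sigma$ we have $\sum_i\omega_i\le KN$.

Cause 2 contributes to $\delta$ at rate at most $Z/(ND)$, for a total of $C/N$ by Lemma EC.1. Cause 4 affects each terminal at rate at most $kN/D\le C/k$, because at most $N$ items have waiters.

For cause 3, let $B$ be the number of roots with $x=1$. The contribution has rate at most
$$\frac{a_k}{kN}\sum_{T:\ x_{\rm root}=1}w(T)\le\frac{a_k}{kN}\sqrt{ZB}.$$
Commits occur at rate $kB$, so Lemma EC.2 gives $\mathbb E\int_0^tB\,ds\le CN/k$. By the Cauchy–Schwarz inequality, the total contribution is at most $Ck^{-1/2}$. Adding cause 1, we obtain
$$\delta(s)\le Ck^{-1/2}+K\int_0^s\mathbb E\Big[k\sum_{y\ge1}|\nu_r(y)-\bar\nu_r(y)|;\ r<\sigma\Big]dr. \tag{EC.3}$$

We have $D\nu_r(y)=\sum_il_i1(y_i=y)$, where $l_i$ is the number of queues in which $i$ is last. We compare this sum with (EC.1) in three steps, using $k/D\le C/(kN)$.

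First, replace $l_i$ by $m_i$. The difference $m_i-l_i$ counts the children of $i$ and its repeated requests for its own items. Its sum over $i$ is at most $N$ plus the number of internal requests. The cost to the integrand in (EC.3) is therefore at most $C/k$.

Second, replace $(m_i,y_i)$ by $(\bar m_i,\bar y_i)$. Only spoiled terminals contribute. If $R_i$ is the number of rings of $\Pi_i$ in $[0,t]$, then
$$\max(m_i,\bar m_i)\le m_i(0)+R_i\le(1+t)k\omega_i+(R_i-kt)^+ .$$
Since $\mathbb E(R_i-kt)^+\le\sqrt{kt}$, the cost is at most $C\delta(r)+Ck^{-1/2}$.

Third, replace $\sum_i\bar m_i1(\bar y_i=y)$ by its mean $D\bar\nu_r(y)$. For $M\ge1$ and $y\le Mk$, put $f_{i,y}=\bar m_i1(\bar y_i=y,\ \bar m_i\le Mk)$. The terms omitted by this truncation cost at most
$$\frac Ck\,\mathbb E\big[\bar m;\ \bar m>Mk\text{ or }\bar y>Mk\big]\le CM^{-1/2},$$
by the Cauchy–Schwarz and Markov inequalities. By (EC.2) and Lemma EC.1,
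$$\sum_{y\le Mk}\operatorname{Var}\Big(\sum_if_{i,y}\Big)\le M^2k^2\sum_{i,j}\mathbb P(\tau_{ij}\le t)\le CM^2k^2N.$$
The remaining terms thus cost at most
$$\frac kD\,(Mk)^{1/2}(CM^2k^2N)^{1/2}\le CM^{3/2}(k/N)^{1/2}.$$

Choose $M=(N/k)^{1/4}$. Gronwall's inequality in (EC.3) gives $\delta(s)\le C\big(k^{-1/2}+(k/N)^{1/8}\big)$. Applying (EC.2) to the indicators $1(\bar q_i(s)=0)$, we conclude that
$$\mathbb E\Big|\frac{A(s)}N-\mathbb P(\bar q(s)=0)\Big|\le\mathbb P(\sigma\le t)+\delta(s)+CN^{-1/2}\to0,$$
uniformly in $s\le t$. Lemma EC.3 completes the proof. $\square$

#### EC.1.2.1. Proof of Lemma EC.1

Commits and aborts split trees and lower weights, so they do not increase $Z$. Any other step of the root of $T$ adds $1$ to $w(T)$, which adds at most $3w(T)$ to $Z$. At rate at most $kw(T')/D$ the step also attaches $T$ to $T'$, which adds at most a further $4w(T)w(T')$. Before $\sigma$, the drift of $Z$ is therefore at most
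$$\Big(3k+\frac{4kZ}{D}\Big)\sum_Tw(T)\le Ck^2N+CZ .$$
Since $\mathbb EZ(0)\le Ck^2N$, Gronwall's inequality proves the first claim.

Attaching $T$ to $T'$ brings together $2|T||T'|$ ordered pairs. Pairs thus meet at total rate at most $2NZ/D$, and
$$\sum_{i,j}\mathbb P(\tau_{ij}\le t)\le N+N^2\,\mathbb P(\sigma\le t)+\frac{Ck^2N^2}{D}\le CN. \qquad\square$$

#### EC.1.2.2. Proof of Lemma EC.2

Internal requests occur at rate at most $(k/D)\sum_Tw(T)$, which has mean at most $C$. Every deadlock is an internal request, and aborts under the rule with parameter $\ell$ occur at rate at most $kN^2/D$. The expected number of aborts is therefore at most $CN$.

Call a transaction long if $L\ge k/2$. The Paley–Zygmund inequality gives $\mathbb P(L\ge k/2)\ge c$. Whether a listed transaction starts by time $t$ is independent of its size. Hence the expected number of long transactions started in $(0,t]$ is at least $c$ times the expected number of commits.

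Each such long transaction is aborted, is still present at time $t$, or has used at least $k/2$ rings. Their expected number is at most $CN+N+2\mathbb ER(t)/k\le CN$. $\square$

#### EC.1.2.3. Proof of Lemma EC.3

By Lindley's formula, $\bar q(t)$ is the supremum over $s\le t$ of the sum of the marks in $[s,t]$ minus the number of rings in $(s,t]$. By Doob's inequality, the ring count divided by $k$ is uniformly within $Ck^{-1/2}$ of elapsed time in $L^1$. Nonzero marks arrive at rate $a_k$.

Couple these marks with the jobs in (5), and let $d(s)$ be the Wasserstein-1 distance between $\bar q(s)/k$ and $Q(s)$. Then
$$d(s)\le o(1)+a\int_0^sd(r)\,dr,$$
uniformly in $s\le t$. Hence $\mathbb E\bar q(s)/k\to\mathbb EQ(s)$ uniformly. Now compare (6) with
$$\frac{\mathbb E\bar q(t)}k=\int_0^t\Big(a_k\frac{\mathbb E(X_k+\bar q(s))}{k}-1+\mathbb P(\bar q(s)=0)\Big)ds. \qquad\square$$

## EC.2. Companion for the Thrashing Point

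For $Q$ with values in $[0,\infty]$, let $\Phi_aQ$ have the law of
$$\sup_{n\ge0}\,(V_1+\dots+V_n-\Gamma_n/a).$$
Here the $V_j$ are independent copies of $X+Q$, $\Gamma_0=0$, and $\Gamma_1<\Gamma_2<\cdots$ are the points of an independent unit-rate Poisson process. The map is nondecreasing in $a$ and $Q$ and commutes with increasing limits. An *equilibrium* is an almost surely finite fixed point of $\Phi_a$.

Put $\rho=a\,\mathbb E(X+Q)$ and $\varphi(v)=\mathbb Ee^{vQ}$. If $\rho\ge1$, then $\Phi_aQ=\infty$ almost surely. If $\rho<1$, the Pollaczek–Khinchine formula (Asmussen 2003, Section VIII.5) represents $\Phi_aQ$ as a sum of independent terms with density $\mathbb P(X+Q>s)/\mathbb E(X+Q)$. The number of terms equals $n\ge0$ with probability $(1-\rho)\rho^n$. In particular,
$$\mathbb Ee^{v\Phi_aQ}=\frac{(1-\rho)\,v}{a+v-a\xi(v)\varphi(v)}. \tag{EC.4}$$
This holds for $v<0$, and for those $v>0$ at which the denominator is positive. A positive denominator at some $v>0$ itself forces $\rho<1$, because $e^{vx}-1\ge vx$.

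We also use the Pringsheim–Landau theorem: the moment generating function of a nonnegative random variable cannot be continued analytically through a finite abscissa of convergence (Widder 1941, Chapter II, Theorem 5b).

### EC.2.1. Proving Theorem 2

Assume the first hypothesis of Theorem 2. We have $h'=(g'^2-2gg'')/g'^2$. The numerator equals $1$ at $0$ and has derivative $-2gg'''<0$ on $(0,\bar v)$. If it stayed positive, $\sqrt g$ would be concave. This is impossible, since $g$ either blows up at a finite $\bar v$ or grows exponentially. Thus $v^*$ exists and is unique, with $h'>0$ before $v^*$ and $h'<0$ after it.

The theorem rests on three lemmas, proved below.

**Lemma EC.4.** *If $Q$ is an equilibrium, then $\xi(v)\varphi(v)<\infty$ for some $v>0$.*

**Lemma EC.5.** *Assume the first hypothesis of Theorem 2, and let $Q$ be an equilibrium. Then $a\le a^*$, the equilibrium is unique, and $1-\rho=g(v_a)/(ag'(v_a)^2)$. If $a<a^*$, there is a $v>0$ with $2a\xi(v)\varphi(v)<a+v$ and $(a+v)^2>4a(1-\rho)g(v)$.*

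**Lemma EC.6.** *Under the same hypothesis, an equilibrium exists for every $a\le a^*$.*

*Proof of Theorem 2.* Let $Q(\infty)$ be the increasing limit in law of $Q(t)$. Reversing time in (5) and letting $t\to\infty$ shows that $Q(\infty)$ is a fixed point of $\Phi_a$. By induction on $n$ in the proof of Lemma 1, it lies below every fixed point.

If there is no equilibrium, then $Q(\infty)=\infty$ almost surely, and $p_\infty=0$. If there is one, then $Q(\infty)$ is an equilibrium and has finite mean. Dividing (6) by $t$ and letting $t\to\infty$ then gives $p_\infty=1-\rho$. Lemma EC.4 settles the case $\bar v=0$, and Lemmas EC.5 and EC.6 settle the other. $\square$

#### EC.2.1.1. Proof of Lemma EC.4

Keeping only the first term of the geometric sum gives
$$\mathbb P(Q>s)\ge a\int_s^\infty\mathbb P(X+Q>r)\,dr.$$
Hence $\psi(s)=\int_s^\infty\mathbb P(Q>r)\,dr$ satisfies $\psi'\le-a\psi$ almost everywhere. Also $\psi(0)=\mathbb EQ<1/a$. So $Q$ has an exponential tail, and by the displayed inequality $X+Q$ has one too. $\square$

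#### EC.2.1.2. Proof of Lemma EC.5

Write $p=1-\rho$, and let $v_1\in(0,\bar v]$ be the abscissa of convergence of $\xi\varphi$. By (EC.4) and analytic continuation,
$$a\xi\varphi^2-(a+v)\varphi+pv=0,\qquad v<v_1.$$
Equivalently, $u^2=\Delta$, where
$$u(v)=2a\xi(v)\varphi(v)-a-v,\qquad \Delta(v)=(a+v)^2-4ap\,g(v).$$
We have $u(0)=a$, $u''>0$ and $u'''>0$. Differentiating three times gives, on $[0,v_1)$,
$$2uu'''+6u'u''=-4ap\,g'''<0 .$$
Therefore $u'<0$ at every point of $[0,v_1)$ where $u\ge0$.

The function $\Delta$ is positive at $0$ and negative near $\bar v$. Let $v_0$ be its first positive zero. If $v_1<v_0$, then $(a+v+\sqrt\Delta)/(2a)$ would continue $\xi\varphi$ analytically through $v_1$. Hence $v_1\ge v_0$.

On $[0,v_0)$ the function $u=\sqrt\Delta$ is convex and decreasing, so $u'$ is bounded there. It follows that
$$\Delta'(v_0)=\lim_{v\uparrow v_0}2u(v)u'(v)=0.$$
Since $\Delta>0$ to the left of $v_0$, we also have $\Delta''(v_0)\ge0$.

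Solving $\Delta(v_0)=\Delta'(v_0)=0$ gives
$$a=h(v_0),\qquad p=\frac{g(v_0)}{a\,g'(v_0)^2},\qquad \Delta''(v_0)=2h'(v_0).$$
Thus $v_0\le v^*$, $a\le a^*$ and $v_0=v_a$. This determines $p$, hence $\varphi$ on $[0,v_0)$, and hence the law of $Q$.

If $a<a^*$, then $\Delta''(v_0)>0$. The formula $u=(v_0-v)\sqrt{\Delta/(v_0-v)^2}$ then continues $u$ analytically through $v_0$, so $v_1>v_0$. For $v$ slightly larger than $v_0$ we get $u(v)<0$ and $\Delta(v)>0$, which are the two required inequalities. $\square$

#### EC.2.1.3. Proof of Lemma EC.6

We first give a sufficient condition. Suppose that $Q_0\le\Phi_aQ_0$ and that positive numbers $v$, $b$, $p_0$ satisfy
$$\mathbb Ee^{vQ_0}\le b,\qquad 1-a\,\mathbb E(X+Q_0)\le p_0,\qquad p_0v\le b\big(a+v-a\xi(v)b\big). \tag{EC.5}$$
The iterates $\Phi_a^nQ_0$ increase, so they all satisfy the second inequality. By (EC.4) and induction they all satisfy the first. Their limit is an equilibrium.

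Let $\mathcal I$ be the set of $a$ for which an equilibrium exists. Taking $Q_0=0$, $p_0=1$, $b=2$ and any $v\in(0,\bar v)$ shows that $\mathcal I$ contains all small $a$. The minimal fixed point $\lim_n\Phi_a^n0$ increases with $a$, so $\mathcal I$ is an interval. Its supremum $\bar a$ is at most $a^*$ by Lemma EC.5. As $a\uparrow\bar a$, the equilibria increase and have means below $1/a$. Their limit is an equilibrium, so $\bar a\in\mathcal I$.

Suppose that $\bar a<a^*$. Let $Q_0$ be the equilibrium at $\bar a$, let $p_0=1-\bar a\,\mathbb E(X+Q_0)$, and take $v$ from Lemma EC.5. With $b=(\bar a+v)/(2\bar a\xi(v))$, that lemma gives $\mathbb Ee^{vQ_0}<b$ and
$$b\big(\bar a+v-\bar a\xi(v)b\big)=\frac{(\bar a+v)^2}{4\bar a\xi(v)}>p_0v .$$
For $a$ slightly larger than $\bar a$, we therefore have both (EC.5) and $Q_0\le\Phi_aQ_0$. This contradicts the definition of $\bar a$. $\square$

### EC.2.2. Proof of Corollary 1

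Evaluate all functions at $v=v_a$, and put $z=v\xi'/\xi$. Then $g'=\xi(1+z)$. Since $\xi\xi''\ge\xi'^2$, we have $gg''\ge\xi^2(2z+z^2)$. The inequality $g'^2\ge2gg''$ now gives $z\le\sqrt2-1$.

Convexity of $\log\xi$ gives $v\,\mathbb EX\le\log\xi\le z$. By Theorem 2,
$$a\,\mathbb EX=\frac{1-z}{1+z}\,v\,\mathbb EX\le\frac{z(1-z)}{1+z},\qquad p_\infty=\frac1{\xi\,(1-z^2)}\ge\frac{e^{-z}}{1-z^2}.$$
On $[0,\sqrt2-1]$ the first bound increases and the second decreases. Evaluating both at $\sqrt2-1$ proves the corollary. $\square$

## EC.3. Companion for the Steady State

Throughout this section the assumptions of Theorem 3 hold, $N$ is large, and constants depend only on $k$, $\ell$ and $c_0$. Let $G$ be the generator of the chain, and put $\kappa=k-1\ge1$. An *event* is a commit or a request. Events occur at rate $kA$, which lies between $k$ and $kN$.

Call an active transaction *bare* if it holds no locks. A bare transaction forms a tree by itself. Let $A_0$ be the number of bare transactions, and let $A_1=A-A_0$. We use two observations repeatedly.

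**(i)** Any $b$ blocked transactions appear in at least $b/(\ell+1)$ queues. To see this, assign to each an item it holds or, if it holds none, the item it waits for. A waiter without locks is among the first $\ell$ waiters, so no item is assigned more than $\ell+1$ times.

**(ii)** A bare transaction obtains a lock or becomes blocked at rate at least $1/2$, because at most $N\le D/2$ items have waiters.

Let $d_i$ be the depth of transaction $i$ in the forest. Define
$$\varepsilon=\min\Big(1,\frac{\kappa c_0}{20(\ell+1)}\Big),\qquad\theta=\frac1{1+\varepsilon},\qquad F=\sum_i\theta^{d_i}+\varepsilon A_0 .$$
Then $A\le F\le2N$. Let $\mathcal C=\{F\le N/8\}$, and let $\mathcal G$ be the set of states in which no transaction holds more than $n=\lceil\log^3N\rceil$ locks.

On $\mathcal G$ every transaction has at most $n+1$ children. Separating the depths below $r=\lfloor\log N/(2\log(n+2))\rfloor$ from the others, we find that every tree satisfies
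$$F_T:=\sum_{i\in T}\theta^{d_i}\le\sqrt N+N\theta^r\le J:=N^{1-c/\log\log N}.$$

### EC.3.1. Proving Theorem 3

We need three lemmas. The first shows that collapse is very hard to leave, the second that it is much easier to enter, and the third that no transaction stays for very long.

**Lemma EC.7.** *On $\mathcal G\cap\{F\le N/4\}$ we have $GF\le-\varepsilon F/4+CJ$. From any state of $\mathcal C$, the probability that the chain stays in $\mathcal G$ during $[0,t]$ and $F$ exceeds $N/4$ during that time is at most $(1+3kNt)e^{-cN/J}$.*

**Lemma EC.8.** *From any state, the chain visits $\mathcal C$ within time $C\log N$ with probability at least $e^{-C\log^2N}$.*

**Lemma EC.9.** *From any state, each transaction present commits or is aborted within expected time $N^C$.*

*Proof of Theorem 3.* Put $t_N=\exp(\log^{5/2}N)$, and run the stationary chain on $[0,2t_N]$. By Lemma EC.9, all transactions present at time $0$ have ended by $t_N$, except with probability $N^C/t_N$. The expected number of transactions started by $2t_N$ is at most $2kNt_N$, and each has size greater than $n$ with probability $(1-1/k)^n$. So the chain stays in $\mathcal G$ throughout $[t_N,2t_N]$, except with probability $O(N^{-2})$.

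Applying Lemma EC.8 on successive intervals, the chain visits $\mathcal C$ during $[t_N,2t_N]$, except with probability $O(N^{-2})$. The ratio $N/J$ grows faster than any power of $\log N$. Lemma EC.7, applied from the first such visit, therefore shows that $F\le N/4$ at time $2t_N$, again except with probability $O(N^{-2})$. Thus
$$\pi\big(\mathcal G\cap\{F\le N/4\}\big)\ge1-O(N^{-2}).$$

An event of a tree $T$ changes $F$ by at most $2F_T$, so $GF\le2kN$ in every state. Stationarity and Lemma EC.7 now give
$$0=\mathbb E_\pi GF\le-\frac\varepsilon4\,\mathbb E_\pi F+CJ .$$
Hence $\mathbb E_\pi A\le CJ$, which proves the theorem after decreasing $c$. $\square$

#### EC.3.1.1. Proof of Lemma EC.7

Call a transaction deep if $\theta^{d_i}\le1/2$. When $F\le N/4$, at least $N/2$ transactions are deep. By (i), at least $N/(2(\ell+1))$ queues contain a deep transaction, and the last member of each such queue is deep. With at most one exception, every tree has at least half of these queues outside it.

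Consider a tree $T$ whose root is not bare. If the root commits or is aborted, $F$ increases by exactly $\varepsilon F_T$. No other event of $T$ increases $F$. If the root joins a queue behind a deep transaction, $F$ decreases by at least $F_T/2$. For a nonexceptional tree this happens at rate at least
$$\frac{\kappa N}{4(\ell+1)D}\ge4\varepsilon.$$

Apart from deadlocks, a nonexceptional tree therefore contributes at most $-\varepsilon F_T$ to $GF$. The exceptional tree contributes at most $-\varepsilon F_T+2J$. Deadlocks occur at total rate at most $\kappa$ and contribute at most $\kappa J$. By (ii), each bare transaction contributes at most $-\varepsilon/2\le-\varepsilon(1+\varepsilon)/4$. Summing proves the drift bound.

On $\mathcal G$, the jumps of $F$ are at most $2J$, and their squares weighted by their rates sum to at most $4kJN$. Let $\lambda=c/J$ with $c$ small. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
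$$Ge^{\lambda F}\le e^{\lambda F}\big(\lambda GF+4\lambda^2kJN\big)\le0\qquad\text{on }\mathcal G\cap\{N/8\le F\le N/4\}.$$
On $\mathcal G\cap\mathcal C$ we have $Ge^{\lambda F}\le3kNe^{\lambda N/8}$.

Stop the chain at time $t$ or when it leaves $\mathcal G\cap\{F\le N/4\}$, whichever is first. By Dynkin's formula, the stopped value of $e^{\lambda F}$ has mean at most $(1+3kNt)e^{\lambda N/8}$. Markov's inequality proves the second claim. $\square$

#### EC.3.1.2. Proof of Lemma EC.8

We create one long chain and show that the subtree at its far end absorbs the system. The growth rate of that subtree involves $A_1$, which we cannot bound below state by state. We eliminate $A_1$ by applying the generator to an auxiliary function. Braverman et al. (2020, Section 2) use a substitution of this kind to eliminate higher derivatives.

Put $\eta=1/(k+1)\le\theta$ and
$$\Psi=\sum_i\eta^{d_i}-2A_0,$$
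so that $|\Psi|\le N$. Consider a tree whose root is not bare, and let $\Psi_T=\sum_{i\in T}\eta^{d_i}\ge1$. A commit changes $\Psi$ by $k(\Psi_T-1)-2$, and a request changes it by at least $-\Psi_T-1$. The tree therefore contributes at least $\Psi_T-3k$ to $G\Psi$. By (ii), a bare transaction contributes at least $1/2$.

Outside $\mathcal C$ we have $\sum_i\theta^{d_i}\ge N/16$, so Jensen's inequality gives $\sum_i\eta^{d_i}\ge cN$. Hence, for some $c_1>0$,
$$G\Psi\ge c_1N-3kA_1\qquad\text{outside }\mathcal C. \tag{EC.6}$$

*Step 1: reaching many roots.* By (EC.6) and Dynkin's formula, the expected time to reach $\mathcal C\cup\{A_1\ge c_1N/(6k)\}$ is at most $4/c_1$. It therefore suffices to start from a state with $A_1\ge c_1N/(6k)$.

*Step 2: creating a chain.* Let $\Lambda=\lceil C_1\log N\rceil$, with $C_1$ chosen below, and select roots $r_0,\dots,r_\Lambda$ that are not bare. With probability at least $(kND)^{-\Lambda}\ge e^{-C\log^2N}$, the $i$th of the next $\Lambda$ events is a request by $r_i$ for an item held by $r_{i-1}$, for every $i$. Given these events, they take time at most $2\Lambda$ with probability at least $1/2$. Afterward the transaction $j=r_\Lambda$ has depth at least $\Lambda$.

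*Step 3: growth.* Let $I$ consist of $j$ and its descendants. While $j$ is blocked, $I$ cannot shrink. A queue that contains a member of $I$ also ends with one. By (i), every root that is not bare, other than the root of $j$, joins $I$ at rate at least $\kappa|I|/((\ell+1)D)$. Since $|I|\log(1+1/|I|)\ge\log2$, there is a $c_2>0$ such that
$$G\log|I|\ge c_2(A_1-1)/N.$$

Combining this with (EC.6), we find that outside $\mathcal C$ and while $j$ is blocked,
$$G\Big(\log|I|+\frac{c_2\Psi}{3kN}\Big)\ge\frac{c_1c_2}{3k}-\frac{c_2}N\ge c .$$
The function in parentheses has range $O(\log N)$. So the time until the chain enters $\mathcal C$ or $j$ becomes active has mean at most $C_2\log N$, where $C_2$ does not depend on $C_1$. This time exceeds $4C_2\log N$ with probability at most $1/4$.

The depth of $j$ falls by at most one at each event of its root, and these events occur at rate $k$. Take $C_1=16kC_2$. By Markov's inequality, $j$ becomes active by time $4C_2\log N$ with probability at most $1/4$. The chain therefore enters $\mathcal C$ by that time with probability at least $1/2$. The three steps together prove the lemma. $\square$

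#### EC.3.1.3. Proof of Lemma EC.9

Let $j$ be blocked, and let $I$ again consist of $j$ and its descendants. We claim that some sequence of at most $\ell+4$ events either activates $j$ or enlarges $I$.

Let the successive roots of the tree of $j$ commit, up to $\ell+2$ times, and stop if $j$ becomes active. Two situations allow us to enlarge $I$.

- If a committing root holds an item with no waiter, its replacement can lock that item and then request the item that $j$ waits for.
- If a committing root holds two items with waiters, then two roots with locks appear. One of them is not the root of $j$, and it can request the item that $j$ waits for.

If neither situation arises and $j$ stays blocked, each of the $\ell+2$ roots holds exactly one item and passes it to the next. The last $\ell+1$ of them then waited simultaneously for this item while holding no locks, which is impossible. This proves the claim.

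A prescribed feasible event is the next one with probability at least $1/(kND)$. So within expected time $N^C$, either $j$ is activated or $I$ grows. While $j$ is blocked, $I$ does not shrink and $|I|<N$. Each wait therefore has mean at most $N^{C+1}$, from any state. A transaction has $k$ further steps on average, and the lemma follows. $\square$
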